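\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ninf}{\overline{\N}}
\newcommand{\NPoly}{\N\mathsf{Poly}}
\newcommand{\ZPoly}{\Z\mathsf{Poly}}
\newcommand{\NSF}{\N\mathsf{SF}}
\newcommand{\ZSF}{\Z\mathsf{SF}}
\newcommand{\NRat}{\N\mathsf{Series}}
\newcommand{\ZRat}{\Z\mathsf{Series}}
\newcommand{\MSO}{\mathsf{MSO}}
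\newcommand{\FO}{\mathsf{FO}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\slope}[2]{\langle #1,#2\rangle}
\newcommand{\red}{\sqsubseteq}

\title{Deciding $\N$-rationality:\\ Polynomial Growth, Commutativity, and the General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopez proved that one can decide whether a $\Z$-weighted automaton is equivalent
to an $\N$-weighted one, provided that its function is both commutative and of
polynomial growth. We show that either assumption suffices on its own, and that
the problem is undecidable when both are dropped. Under polynomial growth, the
criterion is a sign condition on the polynomials obtained by pumping the input.
Its proof preserves first-order definability. It follows that an
$\N$-polyregular function that is star-free over $\Z$ is star-free over $\N$, as
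conjectured by Douéneau-Tabot, and that star-freeness is decidable for all
polyregular functions with unary output.
\end{abstract}

\section{Introduction}

A function $f\colon\Sigma^*\to\mathbb S$ with values in a semiring is an
\emph{$\mathbb S$-rational series} when a finite automaton with weights in
$\mathbb S$ computes it \cite{BR}. We write $\NRat$ and $\ZRat$ for the series
that are rational over $\N$ and over $\Z$. Negative weights can be indispensable
even when no output is negative. For instance, $w\mapsto(|w|_a-|w|_b)^2$ is
$\Z$-rational, but it is not $\N$-rational, since its zeros do not form a regular
language. This raises an old question \cite{Kar77}, which is Problem~1 of
\cite{Lop}.

\begin{problem}\label{pb:n}
Given $f\in\ZRat$, decide whether $f\in\NRat$.
\end{problem}

The rational series of polynomial growth are the \emph{$\Z$-polyregular} and
\emph{$\N$-polyregular functions} ($\ZPoly$ and $\NPoly$) \cite{CDL,Dou23}. They
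are obtained by counting the tuples of positions that satisfy formulas of monadic
second-order logic. The class $\NPoly$ also consists of the string-to-string
polyregular functions \cite{Boj18} that have a one-letter output alphabet.
First-order formulas give the \emph{star-free} subclasses $\ZSF$ and $\NSF$. The
second question of this paper is the unary output case of Problem~2 of \cite{Lop}.

\begin{problem}\label{pb:sf}
Given $f\in\NPoly$, decide whether $f\in\NSF$.
\end{problem}

Colcombet, Douéneau-Tabot and Lopez \cite{CDL} solved the analogous problem over
$\Z$. Douéneau-Tabot then asked whether $\NPoly$ is decidable inside $\ZPoly$, and
conjectured that $\NPoly\cap\ZSF=\NSF$ \cite[Open question 5.55 and Conjecture
7.61]{Dou23}. Lopez \cite{Lop} answered both questions for \emph{commutative}
functions, whose value depends only on the number of occurrences of each letter.
The full version of that paper also treats functions of linear growth, using
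\cite{RS95}. To our knowledge, these were the strongest results on the two
questions.

\subsection{Contributions}

Our main result removes commutativity from both theorems of Lopez, in every
degree. A function $f\in\ZPoly$ is $\N$-rational if and only if every polynomial
obtained by pumping finitely many factors of its input has positive maximal
monomials (Theorem~\ref{thm:main}). This is decidable. The same proof works for
first-order logic, which gives $\NPoly\cap\ZSF=\NSF$ and solves
Problem~\ref{pb:sf} (Theorem~\ref{thm:sf}). It also settles the two conjectures
of the full version of \cite{Lop} (Corollaries~\ref{cor:comp} and~\ref{cor:wqo}).

We then drop polynomial growth. Problem~\ref{pb:n} remains decidable for
commutative series (Theorem~\ref{thm:comm}). In general it is undecidable, even
for non-negative series over two letters whose growth is
$O((1+\epsilon)^{|w|})$ (Theorem~\ref{thm:undec}). The status of
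Problem~\ref{pb:n} is therefore as follows.

\begin{center}
\begin{tabular}{lll}
\toprule
 & Polynomial growth & Arbitrary growth\\
\midrule
Commutative series & decidable \cite{Lop} & decidable (Theorem~\ref{thm:comm})\\
Arbitrary series & decidable (Theorem~\ref{thm:main}) & undecidable (Theorem~\ref{thm:undec})\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related problems}

\paragraph{Pumping and residuals.}
Maximal monomials were used by Karhumäki \cite{Kar77}, whose characterization of
$\N$-rational polynomials was corrected in \cite{Lop}. Lopez also proposed that
commutative tests should suffice for all of $\ZPoly$, and observed that
decidability would follow. From the residual transducers of \cite{CDL,Dou23,Lop}
we borrow the idea of writing a function as a telescoping sum of differences of
residuals. Dickson's lemma is applied to residuals in \cite{Lop}. What we add is
an induction on the degree of the \emph{negative part} of a function, in which
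infinite coefficients are allowed, together with a first-order definable choice
of the residuals. That choice follows the induction behind Simon's factorization
forest theorem \cite{Sim90} and its first-order version \cite{BDK,BKL}.

\paragraph{Positive realizations and invariants.}
Over a one-letter alphabet, Problem~\ref{pb:n} is solved by the theorems of
Berstel and Soittola \cite[Chapter 8]{BR}, \cite{Soi76}. Our commutative result
builds on them. In general, $\N$-rationality amounts to the existence of a
suitable invariant polyhedral cone. Monniaux \cite{Mon26} recently showed, by a
reduction from counter machines, that the existence of polyhedral invariants is
undecidable for programs in linear arithmetic. Such programs can test their
variables, whereas a weighted automaton cannot. Our reduction replaces tests by
penalties.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:poly} treats
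polynomial growth and star-freeness. Section~\ref{sec:beyond}, which can be read
independently, treats arbitrary growth. Three routine lemmas are proved in the
appendix.

\section{Preliminaries}\label{sec:prelim}

We write $w[i]$ for the $i$-th letter of $w$, and $w_{\le i}$ and $w_{>i}$ for the
corresponding prefix and suffix. A finite monoid is \emph{aperiodic} if
$s^N=s^{N+1}$ for all its elements $s$ and all large $N$. A language is definable
in monadic second-order logic ($\MSO$) if and only if it is regular. It is
definable in first-order logic with order ($\FO$) if and only if a finite
aperiodic monoid recognizes it \cite{Sch65,MP71}.

We use the following facts from \cite{BR}. Rational series over a commutative
semiring are closed under sum, Cauchy product, pointwise product, residuals,
inverse morphisms, images under non-erasing morphisms, and restriction to regular
languages. Equality of $\Q$-rational series is decidable. The zeros of an
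$\N$-rational series form a regular language.

Let $\Ninf=\N\cup\{\infty\}$, with $0\cdot\infty=0$. Vectors and matrices are
compared entrywise, and $v\wedge K$ is obtained from $v$ by replacing every entry
larger than $K$ by $K$. For $K\ge1$, the relation $x\wedge K=y\wedge K$ is a
congruence of the semiring $\Ninf$. It is therefore compatible with matrix
products.

\subsection{Polyregular Functions}

For a formula $\varphi$ with free first-order variables, $\#\varphi(w)$ is the
number of tuples of positions of $w$ that satisfy $\varphi$.

\begin{definition}[\cite{CDL,Dou23}]
The class $\ZPoly_d$ (resp.\ $\NPoly_d$) consists of the linear combinations, with
coefficients in $\Z$ (resp.\ $\N$), of functions $\#\varphi$ where
$\varphi\in\MSO$ has at most $d$ free variables. The classes $\ZSF_d$ and $\NSF_d$
are defined in the same way with $\varphi\in\FO$. For $d=-1$ all four classes are
$\{0\}$. Omitting $d$ denotes the union over all $d$.
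\end{definition}

This agrees with the definition by monoids used in \cite{Lop}. The classes
$\ZPoly_d$ and $\NPoly_d$ are, effectively, the series of growth $O(|w|^d)$ in
$\ZRat$ and $\NRat$ respectively \cite[Theorem 5.22]{Dou23}.

To treat both logics at once, \emph{we fix $\cL\in\{\MSO,\FO\}$}, and
``definable'' means definable in $\cL$. We write $(\cN_d,\cZ_d)$ for
$(\NPoly_d,\ZPoly_d)$ if $\cL=\MSO$, and for $(\NSF_d,\ZSF_d)$ if $\cL=\FO$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item If $g\in\cN_d$, $h\in\cZ_0$ and $g+h\ge0$, then $g+h\in\cN_d$.
\item If $\psi(x)\in\cL$ and $g\in\cN_d$ (resp.\ $\cZ_d$), then
$w\mapsto\sum_{i\,:\,w\models\psi(i)}g(w_{>i})$ is in $\cN_{d+1}$ (resp.\ $\cZ_{d+1}$).
\end{enumerate}
\end{lemma}

We use the usual translation of counting formulas into weighted automata in the
following form.

\begin{lemma}\label{lem:layer}
Every finite family of functions in $\cN_d$ (resp.\ $\cZ_d$) has a \emph{layered
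representation}. It consists of a finite set $Q=Q_0\sqcup\dots\sqcup Q_d$,
functions $(f_p)_{p\in Q}$, a morphism $A\colon\Sigma^*\to\N^{Q\times Q}$, and a
morphism $\mu$ from $\Sigma^*$ to a finite monoid $M$ that acts on the right on
each $Q_j$ and is aperiodic if $\cL=\FO$, such that:
\begin{enumerate}
\item $f_p\in\cN_j$ (resp.\ $\cZ_j$) for $p\in Q_j$, and the given functions are
the $f_p$ for some distinct states $p\in Q_d$;
\item $f_p(uw)=\sum_{p'}A(u)_{p,p'}f_{p'}(w)$ for all words $u,w$;
\item for $p\in Q_i$ and $p'\in Q_j$ with $j\ge i$, the entry $A(u)_{p,p'}$ is $1$
if $p'=p\cdot\mu(u)$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

A \emph{path} over a sequence of words $\gamma_1,\dots,\gamma_n$ is a sequence of
states $p_0,\dots,p_n$ whose \emph{weight} $\prod_iA(\gamma_i)_{p_{i-1},p_i}$ is
non-zero.

\begin{remark}\label{rem:path}
Suppose that all $\gamma_i$ have the same image $s$ under $\mu$, and that
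$s^N=s^{N+1}$. Between two occurrences of a state $p$, a path stays in one layer.
Hence $p\cdot s^j=p$ for some $j\ge1$, and
$p\cdot s=p\cdot s^{jN+1}=p\cdot s^{jN}=p$. So the only cycles are repetitions of
self-loops. These have weight $1$, and exist exactly at the states fixed by $s$.
\end{remark}

\subsection{Polynomials}

A monomial occurring in a polynomial is \emph{maximal} if it divides no other
monomial of that polynomial. We call a polynomial \emph{top-positive} if all its
maximal monomials have positive coefficients. The zero polynomial is top-positive.

A \emph{pumping pattern} of arity $k\ge0$ is a map $q\colon\N^k\to\Sigma^*$ of the
form $q(X_1,\dots,X_k)=\alpha_0u_1^{X_1}\alpha_1\cdots u_k^{X_k}\alpha_k$, where
the $\alpha_i$ and $u_i$ are words. A pattern of arity $0$ is a word. The next
lemma is a variant of the pumping lemmas of \cite{CDL,Lop}.

\begin{lemma}\label{lem:pump}
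Let $f\in\ZPoly_d$ and let $q$ be a pattern of arity $k$. There is a unique
$P_{f,q}\in\Q[X_1,\dots,X_k]$ that agrees with $f\circ q$ on $(\omega\N_{\ge1})^k$
for some $\omega\ge1$. It depends linearly on $f$ and has total degree at most
$d$. If $f\in\NPoly$, then it is top-positive.
\end{lemma}

\section{$\N$-rational Series of Polynomial Growth}\label{sec:poly}

In this section we characterize $\cN_d$ inside $\cZ_d$. It turns out that one
number per pattern carries all the information that is needed.

\begin{definition}
For $f\in\ZPoly$ and a pattern $q$ of arity $k$, let
$D_qf=\partial_{X_1}\cdots\partial_{X_k}P_{f,q}$. The \emph{slope} of $f$ along
$q$ is
\[
\slope fq=\lim_{t\to+\infty}(D_qf)(t,\dots,t)\in\Q\cup\{-\infty,+\infty\}.
\]
In arity $0$, the slope along a word $w$ is $f(w)$.
\end{definition}

\begin{example}
Let $f(a^{n_1}b\cdots a^{n_m}b)=\sum_{i=1}^m(n_i-m)^2$, and let $f$ vanish on words
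that end with $a$. This function is non-negative, is not commutative, and belongs
to $\ZSF$. For $q(X,Y)=a^Xbb^Y$ we get $P_{f,q}=(X-Y-1)^2+Y(Y+1)^2$, so
$\slope fq=-2$. By the next theorem, $f$ is not $\N$-rational.
\end{example}

\begin{theorem}\label{thm:main}
Let $f\in\ZPoly_d$ (resp.\ $f\in\ZSF_d$). The following are equivalent:
\begin{enumerate}
\item $f\in\NPoly_d$ (resp.\ $f\in\NSF_d$);
\item $f\in\NRat$;
\item $P_{f,q}$ is top-positive for every pumping pattern $q$;
\item $\slope fq\ge0$ for every pumping pattern $q$ of arity at most $d$.
\end{enumerate}
These properties are decidable. When they hold, a representation witnessing the
first one can be computed.
\end{theorem}

The difficult implication is from (4) to (1). We write $f=g+h$ with $g\in\cN_d$
and $h\in\cZ_k$, and use the slopes of arity $k$ to lower $k$ by one. To do so we
read the input while keeping only a word of bounded length in memory. Each time
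this word is shortened, we account for the resulting change in the value of $f$.
Section~\ref{sec:reduce} explains how to shorten words, and
Section~\ref{sec:absorb} analyses the changes.

\subsection{From $\N$-polyregular functions to slopes}

\begin{lemma}\label{lem:slope}
Let $q$ be a pattern of arity $k$.
\begin{enumerate}
\item If $P_{f,q}$ is top-positive, in particular if $f\in\NPoly$, then either
$\slope fq=+\infty$ or $D_qf$ is a non-negative constant.
\item If $h\in\ZPoly_k$, then $D_qh$ is constant. If $h\in\ZPoly_{k-1}$, then $D_qh=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monomials of $D_qf$ come from those monomials of $P_{f,q}$ that are divisible
by $X_1\cdots X_k$. This correspondence preserves signs, and maximal monomials of
$D_qf$ come from maximal monomials of $P_{f,q}$. So $D_qf$ is top-positive. Its
monomials of highest total degree are maximal, which gives the first item. The
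second follows from the degree bound in Lemma~\ref{lem:pump}.
\end{proof}

\subsection{Reducing words}\label{sec:reduce}

Throughout this subsection, fix a layered representation with morphisms $A$ and
$\mu$, and a quasi-order $\red$ on $\Sigma^*$ with the following two properties.
\begin{description}
\item[(R1)] If $y\red y'$, then $\mu(y)=\mu(y')$ and
$\alpha y\beta\red\alpha y'\beta$ for all words $\alpha,\beta$.
\item[(R2)] For all words $u,z$ with $\mu(uz)=\mu(z)$ and $A(uz)\ge A(z)$, there is
$K=K(u,z)\ge1$ such that, for every word $x$,
\[
\mu(xu)=\mu(x)\ \text{ and }\ A(xu)\wedge K=A(x)\wedge K
\quad\Longrightarrow\quad xz\red xuz .
\]
\end{description}
The implication in (R2) remains true when $K$ is increased.

We treat finite sets $\Gamma\subseteq\Sigma^*$ as alphabets. Lengths, prefixes and
positions of a word of $\Gamma^*$ refer to its letters in $\Gamma$. To apply $A$,
$\mu$ or $\red$ to it, we concatenate these letters in $\Sigma^*$.

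\begin{definition}
A language $L\subseteq\Gamma^*$ is \emph{reducible} if there are a finite set
$R\subseteq\Sigma^*$ and words $r(w,i)\in R$, for $w\in L$ and $0\le i\le|w|$, such
that
\[
r(w,0)=\varepsilon,\qquad r(w,i)\red r(w,i-1)\,w[i]\quad(1\le i\le|w|),
\]
and such that for each $y\in R$, some formula of $\cL$ selects in every $w\in L$
the positions $i\ge1$ with $r(w,i)=y$.
\end{definition}

Note that $r(w,|w|)\red w$, so these two words have the same image under $\mu$.
Our goal is to show that $\Sigma^*$ is reducible. The obstacle is a circularity:
the threshold in (R2) depends on the factor $u$ to be deleted, whereas the length
of the factors that can be found usually depends on the threshold. The next lemma
breaks this circle in a special case.

\begin{lemma}\label{lem:homog}
Suppose that all letters of $\Gamma$ have the same image $s$ under $\mu$, and that
$s^N=s^{N+1}$ for some $N$. Then $\Gamma^*$ is reducible.
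\end{lemma}
\begin{proof}
We may assume that $N\ge\max(1,|Q|)$.

\emph{Monotonicity.} We claim that
\begin{equation}\label{eq:mono}
\text{if $z\in\Gamma^N$ is both a prefix and a suffix of $y\in\Gamma^*$, then }A(z)\le A(y).
\end{equation}
A path $p_0,\dots,p_N$ over $z$ repeats a state, so it visits a state fixed by $s$
(Remark~\ref{rem:path}). Let $p_i$ be the first such state. Write
$y=z_{\le i}\,t\,z_{>i}$, and insert $|t|$ self-loops at $p_i$. This gives a path
over $y$ with the same endpoints and weight. The construction is injective,
because $i$ is still the index of the first state fixed by $s$. This proves
\eqref{eq:mono}.

\emph{An automaton.} Let $K\ge1$ be at least $K(u,z)$ for all $z\in\Gamma^N$ and
$u\in\Gamma^*$ such that $|u|\le|\Gamma|^{2N}$ and $z$ is a prefix of $uz$. There
are finitely many such pairs, and (R2) applies to them by \eqref{eq:mono}. For
$|y|\ge2N$, call the last $2N$ letters of $y$ its \emph{window}, and let $y^-$ be
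$y$ without its last $N$ letters. Put
\[
\theta(y)=\begin{cases}
y&\text{if }|y|<2N,\\
(\text{window of }y,\ A(y^-)\wedge K)&\text{otherwise.}
\end{cases}
\]
The map $\theta$ has finite range, and $\theta(y\gamma)$ is determined by
$\theta(y)$ and $\gamma\in\Gamma$. Its values are thus the states of a
deterministic automaton. By \eqref{eq:mono},
\begin{equation}\label{eq:window}
\text{if $y_1$ is a prefix of $y_2$ with the same window, then }A(y_1^-)\le A(y_2^-).
\end{equation}
For $t\ne\varepsilon$, the window of $yt^n$ is eventually constant in $n$. By
\eqref{eq:window}, so is $\theta(yt^n)$. The transition monoid is therefore
aperiodic, and $\theta(w_{\le i})$ is first-order definable from $w$ and $i$.

\emph{Erasing loops.} Let $\rho(\varepsilon)=\varepsilon$, and let $\rho(w\gamma)$
be the shortest prefix of $\rho(w)\gamma$ that has the same value under $\theta$ as
$\rho(w)\gamma$. By induction, $\theta(\rho(w))=\theta(w)$, and the prefixes of
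$\rho(w)$ have pairwise distinct values under $\theta$. In particular, $\rho$ has
finite range.

Loop erasure has a classical description by last visits. Let $i_0=0$. As long as
$i_j<|w|$, let $i_{j+1}$ be the largest $i$ such that
$\theta(w_{\le i})=\theta(w_{\le i_j+1})$. If the process stops at $i_m=|w|$, then
\[
\rho(w)=w[i_0+1]\cdots w[i_{m-1}+1],\qquad
\theta(\rho(w)_{\le j})=\theta(w_{\le i_j})\quad(0\le j\le m).
\]
This follows by induction on $|w|$. If an appended letter leads to one of the
states $\theta(w_{\le i_j})$, then $i_j$ moves to the new last position and the
earlier indices are unchanged. Otherwise all indices are unchanged and one is
added. Since $m$ is bounded, $r(w,i):=\rho(w_{\le i})$ is first-order definable.

\emph{Erased loops are short.} It remains to prove $y_1\red y_2$ when
$y_1=\rho(w\gamma)$ is a proper prefix of $y_2=\rho(w)\gamma$. As
$\theta(y_1)=\theta(y_2)$, both words have length at least $2N$. We can write
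$y_1=xz$ and $y_2=xuz$, where $|z|=N$, $|x|\ge N$, the word $z$ is a prefix of
$uz$, and $A(xu)\wedge K=A(x)\wedge K$. Also $\mu(xu)=s^N=\mu(x)$. By (R2) and the
choice of $K$, it suffices to show that $|u|\le|\Gamma|^{2N}$.

If not, there are two distinct proper prefixes $t_1,t_2$ of $y_2$ with the same
window and with $|y_1|\le|t_1|<|t_2|$. Write $t_1=y_1t$ and put $t_3=y_2t$. Then
$\theta(t_3)=\theta(t_1)$, and $t_2$ is a prefix of $t_3$. By \eqref{eq:window},
$A(t_1^-)\le A(t_2^-)\le A(t_3^-)$. Hence $\theta(t_2)=\theta(t_1)$. This is
impossible, since $t_1$ and $t_2$ are distinct prefixes of $\rho(w)$.
\end{proof}

Finite languages are reducible, using $r(w,i)=w_{\le i}$. So are subsets of
reducible languages, and finite unions of definable reducible languages.
Reductions can also be nested.

\begin{lemma}\label{lem:nest}
Let $L\subseteq\Gamma^+$ be reducible. Suppose that a formula of $\cL$ cuts every
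word of $L'\subseteq\Gamma^*$ into blocks $w_1,\dots,w_n\in L$. Then $L'$ is
reducible in each of the following cases:
\begin{enumerate}
\item[(a)] the number $n$ of blocks is bounded;
\item[(b)] $\Theta^*$ is reducible for every finite $\Theta\subseteq\Sigma^*$ with
$\mu(\Theta)\subseteq\mu(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ reduce $L$, and let $\Theta=\{r(y,|y|):y\in L\}$. This set is finite, and
$\mu(\Theta)\subseteq\mu(L)$. To $w=w_1\cdots w_n\in L'$ associate
$\bar w=\gamma_1\cdots\gamma_n\in\Theta^*$, where $\gamma_l=r(w_l,|w_l|)$. In both
cases, the language of all words $\bar w$ has a reduction $r'$. If $i$ is the
$j$-th position of the block $w_l$, put
\[
r''(w,i)=r'(\bar w,l-1)\;r(w_l,j).
\]
At the first position of $w$, and when $j\ge2$, the required inequality follows
from the one for $r$. When $j=1$ and $l\ge2$, we have
\[
r''(w,i)\red r'(\bar w,l-2)\,\gamma_{l-1}\,w[i]=r''(w,i-1)\,w[i].
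\]
The map $r''$ has finite range. It is definable: relativize the formulas for $r$
to the blocks, and evaluate those for $r'$ on the first positions of the blocks.
\end{proof}

\begin{lemma}\label{lem:reduce}
The language $\Sigma^*$ is reducible.
\end{lemma}
\begin{proof}
We prove that $\Gamma^*$ is reducible for every non-empty finite
$\Gamma\subseteq\Sigma^*$. Let $S=\mu(\Gamma^+)$. The proof is by lexicographic
induction on $(|S|,|\mu(\Gamma)|)$, and (a), (b) refer to Lemma~\ref{lem:nest}.

\emph{Case 1: $\mu(\Gamma)=\{s\}$.} If $\cL=\FO$, then Lemma~\ref{lem:homog}
applies. If $\cL=\MSO$, choose $m\ge1$ such that $s^m$ is idempotent. The language
$(\Gamma^m)^*$ is reducible by (b) and Lemma~\ref{lem:homog}. A remainder of length
less than $m$ is added using (a).

\emph{Case 2: $|\mu(\Gamma)|\ge2$, and $Ss\ne S$ or $sS\ne S$ for some
$s\in\mu(\Gamma)$.} Let $\Gamma_1$ be the set of letters with image $s$, and let
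$\Gamma_2=\Gamma\setminus\Gamma_1$. By induction, $\Gamma_1^*$ and $\Gamma_2^*$ are
reducible. Suppose that $Ss\ne S$. The language $L=\Gamma_2^+\Gamma_1^+$ is
reducible by (a), and $\mu(L)$ lies in the proper subsemigroup $Ss$. So $L^*$ is
reducible by (b) and induction. Finally, $\Gamma^*=\Gamma_1^*L^*\Gamma_2^*$ is
reducible by (a). All these languages and cuts are first-order definable. If
$sS\ne S$, exchange the roles of $\Gamma_1$ and $\Gamma_2$.

\emph{Case 3: $|\mu(\Gamma)|\ge2$, and $Ss=sS=S$ for all $s\in\mu(\Gamma)$.} Then
$S$ is a non-trivial group, so $\cL=\MSO$. Let $e$ be its identity. Let
$L_j\subseteq\Gamma^+$ consist of the words whose proper non-empty prefixes take at
most $j$ values under $\mu$. We have $L_0=\Gamma$ and $L_{|S|}=\Gamma^+$. Assume
that $L_{j-1}$ is reducible. Let $L$ consist of the words of $L_{j-1}$ that have
image $e$ and have no proper non-empty prefix with image $e$. Cutting after each
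prefix with image $e$ shows that $L^*$ is reducible, by (b) and
Lemma~\ref{lem:homog}.

Now let $w\in L_j$ have length at least $2$. Cut it after each proper non-empty
prefix with image $g=\mu(w[1])$. Inside every block after the first, the images of
proper non-empty prefixes have the form $g^{-1}g'$, where $g'\ne g$ is the image of
a proper non-empty prefix of $w$. These blocks thus belong to $L_{j-1}$, and we
have a definable factorization of $w$ in $\Gamma\cdot L^*\cdot L_{j-1}$. So $L_j$
is reducible by (a).
\end{proof}

\subsection{From slopes to $\N$-polyregular functions}\label{sec:absorb}

Given a finite family $(f_p)_{p\in Q}$ in $\cN_d$, we write
\[
f_v=\sum_pv_pf_p\quad(v\in\N^Q),\qquad
\slope vq=\sum_pv_p\slope{f_p}q\in[0,\infty]\quad(v\in\Ninf^Q).
\]
The next proposition is the core of the proof. Theorem~\ref{thm:main} only needs it
for finite $v$, but infinite coefficients appear during the induction.

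\begin{proposition}\label{prop:absorb}
Let $0\le k\le d$, let $(f_p)_{p\in Q}$ be a finite family in $\cN_d$, and let
$h\in\cZ_k$. There is $K\ge1$ such that every $v\in\Ninf^Q$ with
\begin{equation}\label{eq:hyp}
\slope vq+\slope hq\ge0\quad\text{for all patterns $q$ of arity $k$}
\end{equation}
satisfies $f_{v\wedge K}+h\in\cN_d+\cZ_{k-1}$.
\end{proposition}

\begin{proof}
We begin with two observations. First, adding an element of $\cZ_{k-1}$ to $h$
affects neither \eqref{eq:hyp} nor the conclusion, by Lemma~\ref{lem:slope}. So one
constant $K$ serves a whole class modulo $\cZ_{k-1}$. Second, the conclusion is
preserved when $K$ or $v$ increases. By Dickson's lemma for the well-order $\Ninf$,
every solution of \eqref{eq:hyp} lies above one of finitely many minimal solutions.
It is therefore enough to find a constant $K$ for \emph{one fixed} solution $v$. We
do so by induction on $k$, for all $d\ge k$ simultaneously.

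\textbf{Base case.} If $k=0$, then $h$ is bounded. Choose $K\ge1$ with $|h|\le K$.
For every word $w$, \eqref{eq:hyp} gives
\[
f_{v\wedge K}(w)\ge\min\Big(K,\sum_pv_pf_p(w)\Big)\ge-h(w).
\]
We conclude by Lemma~\ref{lem:closure}(1).

\textbf{Induction.} Let $k\ge1$. Enlarge the family $(f_p)$ to a layered
representation, still indexed by $Q$, with matrices $A(\cdot)$. Extend $v$ by
zeros, and write $Q_{<d}=Q\setminus Q_d$. Take a second layered representation for
$h$, with layers $Q'_0,\dots,Q'_k$, matrices $B(\cdot)$ and functions $h_p$, where
$h=h_{p_0}$ and $p_0\in Q'_k$. By taking a product of monoids, we may use the same
$\mu$ in both. Put
\[
F_J=f_{v\wedge J}+h\quad(J\ge1),\qquad \cC=\cN_{d-1}+\cZ_{k-2}.
\]
Define $y\red y'$ to mean that $\mu(y)=\mu(y')$ and that, for all words
$\alpha,\beta$,
\[
\big(w\mapsto F_J(\alpha y'\beta w)-F_J(\alpha y\beta w)\big)\in\cC
\quad\text{for all sufficiently large }J.
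\]
The bound on $J$ may depend on $\alpha$ and $\beta$. Since $\cC$ contains $0$ and is
closed under sums, $\red$ is a quasi-order. It clearly satisfies (R1). Steps 1
to 3 prove (R2), and Step 4 concludes.

\emph{Step 1: choosing $K(u,z)$.} Fix $u,z$ such that $\mu(uz)=\mu(z)$ and
$\Delta:=A(uz)-A(z)\ge0$. Let $\Delta'=B(uz)-B(z)$. By Lemma~\ref{lem:layer}(3),
every non-zero entry of $\Delta$ or $\Delta'$ leads to a strictly lower layer. For
words $x,\beta$, put
\[
h_{x,\beta}(w)=h(xuz\beta w)-h(xz\beta w)
=\sum_p\big(B(x)\Delta'B(\beta)\big)_{p_0,p}\,h_p(w).
\]
The coefficients with $p\in Q'_k$ vanish, so $h_{x,\beta}\in\cZ_{k-1}$. The
coefficients with $p\in Q'_{k-1}$ only involve entries of $B(x)$ and $B(\beta)$
within a single layer. Hence the class of $h_{x,\beta}$ modulo $\cZ_{k-2}$ depends
only on $\mu(x)$ and $\mu(\beta)$. Apply the induction hypothesis, with parameters
$(k-1,d-1)$, to the family $(f_p)_{p\in Q_{<d}}$ and to each of these finitely many
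classes. Let $K=K(u,z)$ be the largest constant obtained.

\emph{Step 2: transferring the slope condition.} Let $x$ satisfy $\mu(xu)=\mu(x)$
and $A(xu)\wedge K=A(x)\wedge K$, and let $\beta$ be any word. Then
\begin{equation}\label{eq:sat}
\mu(xu^j)=\mu(x)\quad\text{and}\quad A(xu^j)\wedge K=A(x)\wedge K
\qquad\text{for all }j\ge0.
\end{equation}
The row vector $v'=vA(x)\Delta A(\beta)\in\Ninf^Q$ is supported on $Q_{<d}$. Let
$v''$ be obtained from $v'$ by replacing every entry that is at least $K$ by
$\infty$. We claim that
\begin{equation}\label{eq:claim}
\slope{v''}q+\slope{h_{x,\beta}}q\ge0\quad\text{for all patterns $q$ of arity $k-1$.}
\end{equation}
The second summand is finite, so we may assume that $\slope{v''}q<\infty$. Consider
the pattern $q'(X,\vec Y)=xu^Xz\beta\,q(\vec Y)$, of arity $k$. For $g\in\ZPoly$,
let
\[
g^{[j]}(w)=g(xu^{j+1}z\beta w)-g(xu^jz\beta w).
\]
By Lemma~\ref{lem:pump} and telescoping, there is $\omega\ge1$ such that, for all
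positive multiples $n$ of $\omega$,
\[
P_{g,q'}(n,\vec Y)-P_{g,q'}(\omega,\vec Y)=\sum_{j=\omega}^{n-1}P_{g^{[j]},q}(\vec Y).
\]
Differentiate once in each variable of $\vec Y$. If every $D_qg^{[j]}$ equals the
same constant $c$, the right-hand side becomes $(n-\omega)c$. As this holds for
infinitely many $n$, we obtain
\begin{equation}\label{eq:tele}
\text{if $D_qg^{[j]}$ is the constant $c$ for all $j$, then }\slope g{q'}=c.
\end{equation}

For $g=h$, we have $h^{[j]}=h_{xu^j,\beta}$. By Step~1 and \eqref{eq:sat}, this
function is congruent to $h_{x,\beta}$ modulo $\cZ_{k-2}$. Lemma~\ref{lem:slope}(2)
and \eqref{eq:tele} give $\slope h{q'}=\slope{h_{x,\beta}}q$.

Next take $g=f_p$ with $v_p>0$. Then $g^{[j]}=f_{c_j}$, where $c_j\in\N^Q$ is row
$p$ of $A(xu^j)\Delta A(\beta)$. We have $c_0\le v'$. By \eqref{eq:sat} and
$\Delta\ge0$, we also have $c_j\wedge K=c_0\wedge K$. For each state $p'$ there are
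three possibilities, in which we use Lemma~\ref{lem:slope}(1) and
$\slope{v''}q<\infty$.
\begin{itemize}
\item If $c_0(p')=0$, then $c_j(p')=0$ for all $j$.
\item If $0<c_0(p')<K$, then $c_j(p')=c_0(p')$ for all $j$. As $v''_{p'}>0$, the
slope $\slope{f_{p'}}q$ is finite, and $D_qf_{p'}$ is that constant.
\item If $c_0(p')\ge K$, then $v''_{p'}=\infty$. So $\slope{f_{p'}}q=0$ and
$D_qf_{p'}=0$.
\end{itemize}
Thus $D_qg^{[j]}$ is the constant $\slope{c_0}q$ for all $j$, and
$\slope{f_p}{q'}=\slope{c_0}q$ by \eqref{eq:tele}. Multiply by $v_p$ and sum over
$p$, in the semiring $[0,\infty]$. This gives $\slope v{q'}=\slope{v'}q$. Applying
\eqref{eq:hyp} to $q'$, we get
\[
0\le\slope v{q'}+\slope h{q'}=\slope{v'}q+\slope{h_{x,\beta}}q
\le\slope{v''}q+\slope{h_{x,\beta}}q,
\]
which is \eqref{eq:claim}.

\emph{Step 3: proving (R2).} We have $v''\wedge K=v'\wedge K$. By
\eqref{eq:claim} and the choice of $K$, it follows that
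$f_{v'\wedge K}+h_{x,\beta}\in\cC$. For $J\ge K$, the vector
$c=(v\wedge J)A(x)\Delta A(\beta)\in\N^Q$ is supported on $Q_{<d}$ and satisfies
$c\ge c\wedge K=v'\wedge K$. Therefore
\[
\big(w\mapsto F_J(xuz\beta w)-F_J(xz\beta w)\big)=f_c+h_{x,\beta}\in\cC .
\]
The assumptions on $x$ also hold for $\alpha x$, for every word $\alpha$. So
$xz\red xuz$, and (R2) holds.

\emph{Step 4: summing the differences.} By Lemma~\ref{lem:reduce}, $\Sigma^*$ has a
reduction $r$ with values in a finite set $R$. Choose $J$ so large that
\[
g_{y,a,y'}:=\big(w\mapsto F_J(yaw)-F_J(y'w)\big)\in\cC
\]
for the finitely many $(y,a,y')\in R\times\Sigma\times R$ with $y'\red ya$.
Telescoping the numbers $F_J(r(w,i)\,w_{>i})$ gives
\[
F_J(w)=F_J\big(r(w,|w|)\big)+\sum_{i=1}^{|w|}g_{r(w,i-1),\,w[i],\,r(w,i)}(w_{>i}).
\]
The first term belongs to $\cZ_0\subseteq\cZ_{k-1}$. The positions at which a given
triple is used are definable, so the sum belongs to $\cN_d+\cZ_{k-1}$ by
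Lemma~\ref{lem:closure}(2). Hence $f_{v\wedge J}+h\in\cN_d+\cZ_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication from (1) to (2) is clear. If (2) holds, then $f\in\NPoly$ because
$f$ has polynomial growth, and Lemma~\ref{lem:pump} gives (3).
Lemma~\ref{lem:slope} shows that (3) implies (4).

Assume (4). We show that $f\in\cN_d+\cZ_k$ for $k=d,d-1,\dots,-1$. This holds for
$k=d$. Suppose that $f=g+h$ with $g\in\cN_d$, $h\in\cZ_k$ and $k\ge0$. For every
pattern $q$ of arity $k$, the slope of $h$ is finite, so
$\slope gq+\slope hq=\slope fq\ge0$. Proposition~\ref{prop:absorb}, applied to the
single function $g$ with $v=1$, gives $f\in\cN_d+\cZ_{k-1}$. The case $k=-1$ is (1).

To decide these properties, run two searches in parallel. The first enumerates the
functions of $\cN_d$ and compares them with $f$. The second enumerates patterns and
looks for a negative slope; the proof of Lemma~\ref{lem:pump} computes $P_{f,q}$.
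Exactly one search terminates.
\end{proof}

We can now prove the conjecture that concludes \cite{Lop}.

\begin{corollary}\label{cor:comp}
A function $f\in\ZPoly$ belongs to $\NPoly$ if and only if $f\circ h\in\NPoly$ for
all commutative star-free polyregular functions $h$ with values in $\Sigma^*$.
\end{corollary}
\begin{proof}
Polyregular functions are closed under composition \cite{Boj18}, which gives one
direction. Conversely, let $q$ be a pattern of arity $k$. The map
$h(w)=q(|w|_{a_1},\dots,|w|_{a_k})$ is commutative and star-free polyregular. The
polynomial of $f\circ h$ along $a_1^{X_1}\cdots a_k^{X_k}$ is $P_{f,q}$, which is
therefore top-positive. Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Aperiodicity and Star-Free Functions}

We use two results of \cite{CDL}: membership in $\ZSF$ is decidable inside
$\ZPoly$, and $\ZSF\cap\ZPoly_d=\ZSF_d$, with effective conversions.

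\begin{theorem}\label{thm:sf}
For all $d$, we have $\NPoly_d\cap\ZSF=\NSF_d$. In particular,
$\NPoly\cap\ZSF=\NSF$. One can decide whether a given $f\in\ZPoly$ belongs to
$\NSF$, and compute a representation if it does.
\end{theorem}
\begin{proof}
A function of $\NPoly_d\cap\ZSF$ belongs to $\ZSF_d$ and to $\NRat$. By the
star-free version of Theorem~\ref{thm:main}, it belongs to $\NSF_d$. The reverse
inclusion is clear. Membership in $\ZSF$ and in $\NPoly$ are both decidable.
\end{proof}

For $f\colon\Sigma^*\to\N$, write $u\le^{\mathsf{sf}}_{f,d}v$ when
$w\mapsto f(vw)-f(uw)$ belongs to $\NSF_{d-1}$. Following \cite[Section 5.3]{Lop},
this quasi-order is \emph{aperiodic} if every sequence $(uv^n)_{n}$ is eventually
non-decreasing. The next statement is conjectured there. It is phrased there for
$\Z$-valued functions, but the constant $-1$ shows that non-negativity has to be
assumed.

\begin{corollary}\label{cor:wqo}
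A function $f\colon\Sigma^*\to\N$ belongs to $\NSF_d$ if and only if
$\le^{\mathsf{sf}}_{f,d}$ is an aperiodic well-quasi-order.
\end{corollary}
\begin{proof}
The direct implication is proved in \cite[Section 5.3]{Lop}. Conversely, the
coarser quasi-order defined with $\NPoly_{d-1}$ in place of $\NSF_{d-1}$ is also a
well-quasi-order. This implies $f\in\NPoly_d$ \cite[Section 5.2]{Lop}.

Given $u,v$, there is $N$ such that $g(w)=f(uv^{N+1}w)-f(uv^Nw)$ defines a function
of $\NSF$. For every $w$, the sequence $g(v^nw)$ is then eventually polynomial in
$n$ \cite{CDL}. By summation, so is $f(uv^nw)$. Let $\lambda$ be an eigenvalue of
the matrix of $v$ in a minimal linear representation of $f$. By \cite{CDL}, the
sequence $\lambda^n$ is a linear combination of sequences $f(uv^nw)$, so
$\lambda\in\{0,1\}$. Having only these eigenvalues characterizes $\ZSF$ \cite{CDL}.
We conclude by Theorem~\ref{thm:sf}.
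\end{proof}

\section{Beyond Polynomial Growth}\label{sec:beyond}

\subsection{Commutative series}

\begin{theorem}\label{thm:comm}
One can decide whether a commutative $\Z$-rational series is $\N$-rational.
\end{theorem}

For large $n$, a $\Q$-rational sequence is in a unique way a linear combination of
sequences $n^a\lambda^n$ with $\lambda\ne0$. It has a \emph{dominating root} if one
of the bases $\lambda$ that occur is a positive real number larger than the modulus
of all the others. We use three classical theorems.
\begin{itemize}
\item (Berstel \cite[Chapter 8]{BR}.) If $g$ is a $\Q_+$-rational sequence, there is
$t\ge1$ such that $n\mapsto g(tn)$ is eventually zero or has a dominating root. The
same then holds for all multiples of $t$.
\item (Soittola \cite{Soi76}, \cite[Chapter 8]{BR}.) A non-negative $\Q$-rational
sequence with a dominating root is $\Q_+$-rational.
\item (Fliess \cite[Chapter 7, Theorem 2.2]{BR}.) A $\Q_+$-rational series with
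values in $\N$ is $\N$-rational.
\end{itemize}

Call $G\colon\N^k\to\Q$ \emph{separable} if it is a finite sum of products
$g_1(n_1)\cdots g_k(n_k)$ of $\Q_+$-rational sequences. In that case
$w\mapsto G(|w|_{a_1},\dots,|w|_{a_k})$ is $\Q_+$-rational, by the closure
properties. Conversely, if $f\in\NRat$, expanding a matrix product shows that
$\vec n\mapsto f(a_1^{n_1}\cdots a_k^{n_k})$ is separable.

A \emph{term} is a function $\tau=\prod_in_i^{b_i}\lambda_i^{n_i}$ whose bases
$\lambda_i$ are non-zero algebraic numbers. Terms are linearly independent on every
set $(\N_{\ge K})^k$. Automorphisms of $\overline\Q$ act on a term through all its
bases at once, and its images are its \emph{conjugates}. An \emph{exponential
polynomial} is a $\Q$-valued linear combination of terms with algebraic
coefficients. By linear independence, an automorphism sends the coefficient of a
term to the coefficient of its image. So the set of terms that occur is closed
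under conjugation, and the part supported on one conjugacy class is $\Q$-valued.

For $\sigma=\prod_in_i^{c_i}\rho_i^{n_i}$, write $\tau\preceq\sigma$ if for every
$i$ the base $\rho_i$ is a positive real number, and
\[
|\lambda_i|<\rho_i\qquad\text{or}\qquad(\lambda_i=\rho_i\text{ and }b_i\le c_i).
\]
This relation is transitive, and it is a partial order on the terms with positive
bases.

\begin{definition}
A term $\sigma$ \emph{covers} $\tau$ if $\tau'\preceq\sigma$ for every conjugate
$\tau'$ of $\tau$. An exponential polynomial is \emph{covered} if each of its terms
is covered by one of its terms that has a positive real coefficient.
\end{definition}

When all bases are $1$, being covered means being top-positive. Conjugates cannot be
ignored. With $\phi$ the golden ratio, the two terms of
$\phi^{2(n_1-n_2)}+\phi^{2(n_2-n_1)}$ have positive coefficients, but neither covers
the other. This is Reutenauer's example showing that $\R_+$ is not a Fatou
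extension of $\Q_+$ (see \cite[Chapter 7]{BR}).

\begin{lemma}\label{lem:necessary}
Let $G$ be a separable exponential polynomial. Assume that for all bases
$\lambda,\rho$ of $G$ and all $t\ge1$, $\lambda^t=\rho^t$ implies $\lambda=\rho$,
and $\rho^t\in\R_{>0}$ implies $\rho\in\R_{>0}$. Then $G$ is covered.
\end{lemma}
\begin{proof}
By Berstel's theorem, there is $t\ge1$ such that, when all $n_i$ are large,
$G(t\vec n)=\sum_jG_j(\vec n)$, where each $G_j$ is a product of non-negative
sequences with dominating roots. The product $\sigma_j$ of their leading terms has a
positive coefficient in $G_j$. All terms of $G_j$ lie below $\sigma_j$, and their
set is closed under conjugation. So $\sigma_j$ covers them.

Let $\sigma$ be maximal among the $\sigma_j$. If it occurs in $G_l$, then
$\sigma\preceq\sigma_l$, so $\sigma=\sigma_l$. Its total coefficient is therefore
positive. Every term of the sum is covered by such a $\sigma$, so $G(t\vec n)$ is
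covered.

Passing from $G(\vec n)$ to $G(t\vec n)$ raises the bases to the power $t$ and
multiplies the coefficients by positive numbers. By the assumption on the bases,
this is a bijection on terms that reflects $\preceq$. It commutes with conjugation,
so $G$ is covered.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If an exponential polynomial $G$ is covered, then $G(n_1+K,\dots,n_k+K)$ is
separable for all large $K$.
\end{lemma}
\begin{proof}
Consider the terms of $G$ with positive bases and a positive coefficient, and let
$S$ be the set of maximal ones. Assign each conjugacy class of terms of $G$ to an
element of $S$ that covers it. By maximality, the class of $\sigma\in S$ is assigned
to $\sigma$. Splitting $G$ accordingly, we may assume that a single term $\sigma$ of
$G$ has a positive coefficient and covers all terms of $G$.

Let $T_i$ be the set of $i$-th factors of the terms of $G$. It is closed under
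conjugation, and all its elements lie below the $i$-th factor $\sigma_i$ of
$\sigma$. Let $V_i$ be the $\Q$-vector space of $\Q$-valued sequences in the
$\overline\Q$-span of $T_i$. By Galois descent, a basis of $V_i$ is also a basis of
that span. The coordinates of $G$ in the product basis are fixed by all
automorphisms, so $G\in V_1\otimes\dots\otimes V_k$. The coefficient of $\sigma_i$
is a non-zero linear form $\ell_i$ on $V_i$. It is real-valued, because complex
conjugation fixes $\sigma_i$. The form $\ell=\ell_1\otimes\dots\otimes\ell_k$
satisfies $\ell(G)>0$.

Extend scalars to $\R$. Let $C$ be the convex cone generated by the tensors
$g_1\otimes\dots\otimes g_k$ with $g_i\in V_i$ and $\ell_i(g_i)>0$. By density, its
closure $\overline C$ contains all real tensors $g_1\otimes\dots\otimes g_k$ with
$\ell_i(g_i)\ge0$. In each $V_i\otimes\R$, choose a basis made of one vector with
$\ell_i=1$ and of vectors in $\ker\ell_i$. Then $\overline C$ contains the product
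basis vector with $\ell=1$, as well as every other product basis vector and its
opposite. Hence $\overline C=\{\ell\ge0\}$.

In finite dimension, a convex set contains the interior of its closure, so $G\in C$.
By Carathéodory's theorem, $G$ is a non-negative combination of linearly independent
generators of $C$. Since $G$ and the generators are rational, so are the
coefficients. Finally, a sequence $g\in V_i$ with $\ell_i(g)>0$ has a dominating
root and is eventually positive. By Soittola's theorem, $g(n+K)$ is $\Q_+$-rational
for all large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
The algorithm is recursive in the size $k$ of the alphabet. For $k=0$, it tests
whether $f(\varepsilon)\ge0$. For $k\ge1$, take a linear representation of $f$.
Compute an integer $\omega\ge1$ that is at least its dimension, and is a multiple of
the order of every root of unity of the form $\lambda/\rho$ or $\lambda/|\lambda|$,
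where $\lambda,\rho$ are non-zero eigenvalues of matrices of letters. For
$\vec r\in\{\omega,\dots,2\omega-1\}^k$, put
\[
G_{\vec r}(\vec n)=f\big(a_1^{\omega n_1+r_1}\cdots a_k^{\omega n_k+r_k}\big).
\]
Since $r_i$ is at least the dimension, nilpotent Jordan blocks contribute nothing.
So $G_{\vec r}$ is a computable exponential polynomial. Its bases are $\omega$-th
powers of eigenvalues, and they satisfy the assumption of
Lemma~\ref{lem:necessary}.

Being covered is decidable by computing with algebraic numbers. If some $G_{\vec r}$
is not covered, then it is not separable, and $f\notin\NRat$. Otherwise, by
Lemma~\ref{lem:sufficient}, we find by enumeration a number $K$ and separable
expressions for all the functions $G_{\vec r}(n_1+K,\dots,n_k+K)$. Let
$N=\omega(K+1)$. The restriction of $f$ to the words that contain every letter at
least $N$ times is then $\Q_+$-rational, hence $\N$-rational.

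For $1\le i\le k$ and $c<N$, let $f_{i,c}(w)=f(a_i^cw)$, over the alphabet without
$a_i$. If $f$ is $\N$-rational, so are these commutative series. Conversely, the
words not yet treated split into finitely many regular languages, on each of which
some $|w|_{a_i}$ has a fixed value $c<N$. On such a language, $f$ is obtained by
erasing $a_i$ and applying $f_{i,c}$. Thus $f\in\NRat$ if and only if all the
$f_{i,c}$ are $\N$-rational, which is decided recursively.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:undec}
Problem~\ref{pb:n} is undecidable. For every fixed $\epsilon>0$, this holds already
for non-negative series over two letters with $f(w)=O((1+\epsilon)^{|w|})$.
\end{theorem}

The input of our series describes a run of a counter machine. Every mistake in the
description incurs a penalty, which then grows exponentially. After one mistake,
this growth makes the rest of the computation $\N$-rational. So only the correct
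run matters.

\paragraph{Counter machines.}
We use deterministic machines with three counters, initially zero. A transition $t$
has a source state, a target state and a counter $i(t)$. It has a guard on that
counter, ``zero'' or ``non-zero'', and adds $-1$, $0$ or $1$ to it, where $-1$
requires the guard ``non-zero''. Halting is undecidable for two counters
\cite{Min67}. We increment the third counter after every step of such a two-counter
machine. Consequently, the values tested along an infinite run are unbounded.

A \emph{configuration} $c=(s,\vec x)$ consists of a state and a vector
$\vec x\in\Z^3$. We write $ct$ for the result of moving to the target of $t$ and
performing its update, whether or not $t$ is enabled. The alphabet consists of the
transitions and one more letter $a$. A block $a^nt$ claims that $t$ is taken and that
its counter has value $n$. Its \emph{penalty} is
\[
E(c,n,t)=(x_{i(t)}-n)^2+[\,s\text{ is not the source of }t\,]
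+[\,n\text{ violates the guard of }t\,],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. For a configuration
of the run, the penalty is zero exactly when $t$ is enabled and $n=x_{i(t)}$.

\paragraph{The series.}
Let $\Phi(c,n)\in\Z^m$ list the monomials of degree at most $2$ in $(\vec x,n)$, the
indicators of the states, and $[n=0]$. For each letter $b$, there are an integer
matrix $M_b$ and an integer linear form $\ell_b$ such that
\[
\Phi(c,n)M_a=\Phi(c,n+1),\quad \Phi(c,n)M_t=\Phi(ct,0),\quad
\ell_a=0,\quad \ell_t(\Phi(c,n))=E(c,n,t).
\]
Let $\|\xi\|=\sum_j|\xi_j|$. Choose an integer $\Lambda\ge2$ such that, for all
letters $b$ and all $\xi\in\Z^m$,
\begin{equation}\label{eq:Lambda}
\|\xi M_b\|+|\ell_b(\xi)|\le(\Lambda-1)\|\xi\|.
\end{equation}
For $(y,\xi)\in\Z\times\Z^m$, define a $\Z$-rational series $H_{y,\xi}$ by
\[
H_{y,\xi}(\varepsilon)=y,\qquad
H_{y,\xi}(bw)=H_{\Lambda y+\ell_b(\xi),\ \xi M_b}(w).
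\]
Put $f_c=H_{0,\Phi(c,0)}$ and $G(w)=\Lambda^{|w|}$. By linearity,
$H_{y,\Phi(c,0)}=yG+f_c$. Therefore
\begin{equation}\label{eq:rec}
f_c(a^n)=0,\qquad f_c(a^ntw)=E(c,n,t)\,G(w)+f_{ct}(w).
\end{equation}
In particular, $f_c$ is non-negative. The next lemma refines the classical argument
that a $\Z$-rational series becomes $\N$-rational when a large geometric series is
added to it.

\begin{lemma}\label{lem:cone}
For every configuration $c$, the series $G+f_c$ is $\N$-rational.
\end{lemma}
\begin{proof}
Let $C=\{(y,\xi)\in\Z\times\Z^m:y\ge\|\xi\|\}$. By \eqref{eq:Lambda}, each linear
update $(y,\xi)\mapsto(\Lambda y+\ell_b(\xi),\xi M_b)$ maps $C$ into itself. As an
additive monoid, $C$ is generated by $(1,0)$ and the vectors $(1,\pm e_j)$, where
the $e_j$ are the unit vectors. Write the update of each generator as an
$\N$-combination of generators. This defines an $\N$-weighted automaton whose states
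are the generators and whose final weights are $1$. So $H_{y,\xi}\in\NRat$ for all
$(y,\xi)\in C$.

Now start from $(1,\Phi(c,0))$ and read a word of length $T$. Penalties are
non-negative, so the resulting pair satisfies $y\ge\Lambda^T$ and
$\|\xi\|\le(\Lambda-1)^T\|\Phi(c,0)\|$. For $T$ large enough, it lies in $C$. Thus
all residuals of $G+f_c$ by words of length $T$ are $\N$-rational. Its finitely many
values on shorter words lie in $\N$, so $G+f_c\in\NRat$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $c_0$ be the initial configuration. We show that $f_{c_0}\in\NRat$ if and only
if the machine halts.

Suppose that it halts, and let $c$ be a configuration of the run. For each
transition $t$, define two series supported on $a^*$ by
\[
U_t(a^n)=\max(E(c,n,t)-1,0),\qquad V_t(a^n)=\min(E(c,n,t),1).
\]
Both are non-negative. For large $n$, the second equals $1$. The first equals a
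monic integer polynomial, which has coefficients in $\N$ after a large enough shift
of $n$. So both are $\N$-rational. By \eqref{eq:rec}, with Cauchy products,
\[
f_c=\sum_t\Big(U_t\cdot t\cdot G+V_t\cdot t\cdot(G+f_{ct})\Big)
+\sum_{(n,t)\,:\,E(c,n,t)=0}a^nt\cdot f_{ct}.
\]
The first sum is $\N$-rational by Lemma~\ref{lem:cone}. The second is empty if $c$ is
the last configuration. Otherwise it has a single term, in which $ct$ is the
successor of $c$. Backward induction along the run gives $f_{c_0}\in\NRat$.

Suppose now that the run is infinite, and let $a^{n_1}t_1a^{n_2}t_2\cdots$ be its
correct description. Put $u_j=a^{n_1}t_1\cdots a^{n_j}t_j$. By \eqref{eq:rec},
$f_{c_0}(u_ja^nt)=0$ if and only if $(n,t)=(n_{j+1},t_{j+1})$. The numbers $n_j$ are
unbounded, so the language $f_{c_0}^{-1}(0)$ has infinitely many left quotients. It
is not regular, and $f_{c_0}\notin\NRat$.

Finally, a penalty incurred at position $i$ is $O(i^2)$ and is multiplied by
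$\Lambda^{|w|-i}$. So $f_{c_0}(w)=O(\Lambda^{|w|})$. Encode the letters by distinct
binary words of a common length $l$ with $\Lambda^{1/l}\le1+\epsilon$, and give the
value $0$ to the words that are not encodings. The resulting series is $\Z$-rational
and has the required growth. It is $\N$-rational if and only if $f_{c_0}$ is, by
closure under non-erasing morphisms and inverse morphisms.
\end{proof}

\section{Outlook}

Two questions remain open. First, the algorithm of Theorem~\ref{thm:main} comes with
no complexity bound. The arity of a pattern that witnesses $f\notin\NPoly$ can be
bounded by the degree of $f$, but our use of Dickson's lemma gives no explicit bound
on the length of its words. Second, Theorem~\ref{thm:sf} only concerns unary
outputs. Its proof cancels and reorders contributions, which has no direct analogue
over larger output alphabets. It therefore does not decide star-freeness of general
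string-to-string polyregular functions.

\appendix
\section{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Write $g\in\cN_d$ as $\sum_j\#\varphi_j$, with repetitions allowed. Order
lexicographically the pairs $(j,\vec x)$ such that $w\models\varphi_j(\vec x)$. Not
being the least pair is expressible in $\cL$, with the same free variables. So
$\max(g-1,0)\in\cN_d$. By iteration, and by adding constants,
$\max(g+c,0)\in\cN_d$ for all $c\in\Z$. The function $h$ takes finitely many values
$c$, each on a definable language $L_c$. If $g+h\ge0$, then
$g+h=\sum_c\mathbf 1_{L_c}\max(g+c,0)\in\cN_d$.

For the second item, it suffices by linearity to treat $g=\#\varphi$. Count the
tuples $(x,\vec y)$ such that $\psi(x)$ holds, all positions of $\vec y$ lie after
$x$, and $\varphi(\vec y)$ holds with its quantifiers relativized to the positions
after $x$.
\end{proof}

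\begin{proof}[Proof of Lemma~\ref{lem:layer}]
By taking disjoint unions of states and products of monoids, it suffices to treat
one function $f=\sum_lc_l\#\varphi_l$. View a word $w$ with a set $S$ of positions as
a word $(w,S)$ over $\Sigma\times\{0,1\}$. Let $\kappa(w,S)=\sum_lc_ln_l$, where
$n_l$ counts the tuples that satisfy $\varphi_l$ and whose set of entries is exactly
$S$. Then $f(w)=\sum_{|S|\le d}\kappa(w,S)$.

The map $\kappa$ takes finitely many values, each on a definable language. It is
thus computed by a deterministic automaton with a set $T$ of reachable states and an
output map $o$. We may take its transition monoid aperiodic if $\cL=\FO$, and
$o\ge0$ if all $c_l\ge0$. Put $Q_j=T\times\{j\}$ and
\[
f_{(s,j)}(w)=\sum_{|S|\le j}o\big(s\cdot(w,S)\big).
\]
Representing sets by increasing tuples gives (1). We have
\[
f_{(s,j)}(aw)=f_{(s\cdot(a,0),\,j)}(w)+f_{(s\cdot(a,1),\,j-1)}(w),
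\]
where the last term is absent if $j=0$. This identity defines $A(a)$ and gives (2).
Let $M$ be the transition monoid, and let $\mu(a)$ be the transformation induced by
$(a,0)$. Then (3) holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pump}]
Take a layered representation of $f$, and let $\omega_0\ge1$ be such that
$s^{\omega_0}$ is idempotent for all $s\in M$. Fix a word $u$, and let
$E=A(u^{\omega_0})$. By Remark~\ref{rem:path}, deleting the self-loops of a path in
$E$ leaves a path with the same weight and no repeated state. Suppose that the latter
has $\ell<|Q|$ edges and visits $m$ states fixed by $\mu(u^{\omega_0})$. For
$n\ge|Q|$, it comes from $\binom{n-\ell+m-1}{m-1}$ paths of length $n$ if $m\ge1$,
and from none if $m=0$. So for $n\ge|Q|$, each entry of $E^n$ is zero or a polynomial
in $n$ with positive leading coefficient.

Expand the matrix product for $f\circ q$. On $(\omega\N_{\ge1})^k$, with
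$\omega=|Q|\omega_0$, we obtain a linear combination of products
$R_1(X_1)\cdots R_k(X_k)$ of polynomials with positive leading coefficients. This
computes $P_{f,q}$. Uniqueness and linearity hold because a polynomial that vanishes
on such a grid is zero. If $P_{f,q}\ne0$, its homogeneous part of highest degree is
non-zero at some point $\vec x$ of the grid. Since $f(q(n\vec x))=O(n^d)$, this
degree is at most $d$.

If $f\in\NPoly$, choose the representation with all $f_p\ge0$. The coefficients of
the linear combination are then non-negative. Each product has a leading monomial,
with positive coefficient, that all its monomials divide. Among the leading monomials
of the products that occur, the maximal ones receive only positive contributions.
Every monomial of the sum divides one of them. So they are exactly the maximal
monomials of $P_{f,q}$, which is top-positive.
\end{proof}

\end{document}
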